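\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\kN}{{\mathcal N}}
\newcommand{\kD}{{\mathcal D}}
\newcommand{\kE}{{\mathcal E}}
\newcommand{\kF}{{\mathcal F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
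\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Curved Ingham inequalities with potentials and invisible solutions
of Schr\"odinger equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of $i\partial_tu=(|D|^s+V)u$ on the circle is observed at a point
$x=p(t)$ which moves along a curved trajectory. Haak, Jaming, Wang and Wang
proved that the trace $u(t,p(t))$ controls the $L^2$ norm of the initial datum
if the potential is small and the time of observation is large. They asked
whether this remains true for arbitrary bounded potentials and arbitrarily small
times. We show that \emph{the restriction on the potential can be removed, and
the restriction on the time cannot}. For $s>3/2$ and every bounded real $V$ the
estimate holds in large time, and it holds in any time modulo a
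finite-dimensional space. On the other hand, for every $s>1$ there are real
potentials, arbitrarily small in any $C^l$ norm, for which a nonzero solution
vanishes along an arc of a uniformly convex trajectory.
\end{abstract}

\textbf{Key words}. Ingham inequality, Gram matrices, Schur test, Riesz
sequences, observability, fractional Schr\"odinger equation, Wronskians

\tableofcontents

\section{Introduction}

Ingham's inequality \cite{Ing} says that exponentials with separated real
frequencies form a Riesz sequence on every sufficiently long interval. If the
gaps between the frequencies tend to infinity, any interval will do, as Kahane
\cite{Kah} and Haraux \cite{Har} showed. These results are the standard tool for
recovering a wave from its values at a fixed or uniformly moving point, see
\cite{KL, JK, WW}. They no longer apply when the point accelerates, because the
phases cease to be linear in time.

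Let $\T=\R/2\pi\Z$ carry the normalized Lebesgue measure, let $e_n(x)=e^{inx}$,
and define $|D|^s$ by $|D|^se_n=|n|^se_n$. Throughout the paper $s>1$, and
$V\in L^\infty(\T)$ is real-valued. We consider the equation
\begin{equation}\label{schr}
i\partial_tu=L_Vu,\qquad L_V:=|D|^s+V,\qquad u(0,\cdot)=u_0\in L^2(\T).
\end{equation}
For $s=2$ this is the ordinary Schr\"odinger equation. The following class of
trajectories was introduced in \cite{HJWW}.

\begin{definition}\label{admiss}
Let $\alpha>1$. A real function $p\in C^1[0,\infty)\cap C^2(0,\infty)$ is
\emph{$\alpha$-admissible} if, with some positive constants $c_1,c_2,c_3$,
\begin{equation}\label{Halpha}
c_1t^{\alpha-1}\le|p'(t)|\le c_2t^{\alpha-1},\qquad
|p''(t)|\ge c_3t^{\alpha-2},\qquad t>0.
\end{equation}
\end{definition}

If $u_0$ is a finite sum of eigenfunctions of $L_V$, the \emph{trace}
$u(t,p(t))$ is a continuous function. For $s>3/2$ the trace extends by
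continuity to all $u_0\in L^2(\T)$, with values in $L^2_{\rm loc}(0,\infty)$
(Proposition \ref{fredholm}).

\begin{definition}
Equation \eqref{schr} is \emph{observable along $p$ in time $T$} if there is
$c>0$ such that
\begin{equation}\label{obs}
\int_0^T|u(t,p(t))|^2\,dt\ge c\,\|u_0\|^2_{L^2(\T)},\qquad u_0\in L^2(\T).
\end{equation}
A solution is \emph{invisible} in time $T$ if its trace vanishes on $(0,T)$. We
write $\kN_T$ for the space of initial data of such solutions.
\end{definition}

The strongest result on \eqref{obs} with a potential that we know of is due to
Haak, Jaming, Wang and Wang \cite{HJWW}. (Their normalization differs from
\eqref{schr} by a complex conjugation and a rescaling of $t$, $x$ and $V$.) For
$s>3/2$ and $\alpha$-admissible $p$ they proved that the integral in \eqref{obs}
is always bounded by $C\|u_0\|^2$. Assuming also $s>2-1/\alpha$, they proved
\eqref{obs} when \emph{$T$ is large and $V$ is small}. They left open the
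following question \cite[Section 1.2]{HJWW}.

\smallskip
{\bf Problem.} {\it Does \eqref{obs} hold for arbitrary bounded potentials and
arbitrarily small times?}
\smallskip

Our first result removes the smallness of $V$, along with the condition
$s>2-1/\alpha$. It also shows that in short time only finitely many dimensions
can be lost.

\begin{theorem}\label{intropos}
Let $s>3/2$, let $V\in L^\infty(\T)$ be real-valued, and let $p$ be
$\alpha$-admissible for some $\alpha>1$.
\begin{itemize}
\item[\em (i)] For every $T>0$ the space $\kN_T$ is finite-dimensional, and
there is $c>0$ such that
\[
\int_0^T|u(t,p(t))|^2\,dt\ge c\,\dist(u_0,\kN_T)^2,\qquad u_0\in L^2(\T).
\]
\item[\em (ii)] There is $T_0=T_0(s,V,p)$ such that $\kN_T=\{0\}$ for
$T\ge T_0$. Hence \eqref{obs} holds for all such $T$.
\end{itemize}
\end{theorem}

Our main result is that this finite-dimensional loss does occur. So the answer to
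the Problem is negative for every dispersion exponent, even for small potentials
of high regularity.

\begin{theorem}\label{introneg}
Let $s>1$, $l\in\N$ and $0<\eps<1$. There exist a real $V\in C^l(\T)$, a
$2$-admissible trajectory $p$ and $T_1>0$ with the following properties.
\begin{itemize}
\item[\em (i)] $\|V\|_{C^l}<\eps$, and $|p''(t)-2|<\eps$ for all $t>0$.
\item[\em (ii)] Equation \eqref{schr} has a nonzero solution $u$, which is a
finite sum of eigenmodes, such that $u(t,p(t))=0$ for $0\le t\le T_1$.
\end{itemize}
In particular, \eqref{obs} fails for every $T\le T_1$.
\end{theorem}

Theorem \ref{introneg} contrasts with observation on a fixed open set. There the
Schr\"odinger equation on a torus of dimension one or two is observable in any
time for every bounded potential, see \cite{BBZ}. In the usual
compactness--uniqueness argument \cite{BLR} one shows that the invisible space is
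finite-dimensional and invariant under the flow, so that it is either trivial or
contains an eigenfunction. For an accelerating observer the invariance is lost.

Theorem \ref{intropos} is proved in Section \ref{gram}. We show that the Gram
matrix of the traces of the eigenmodes is a multiple of the identity plus a
compact operator. For $V=0$ this follows from van der Corput's lemma and the
Schur test, as in \cite{HJWW}; the form of the Schur test which gives compactness
is used in the same way for Schoenberg matrices in \cite{GMO}. Averaging over
distant time intervals then replaces the missing invariance.

Theorem \ref{introneg} is proved in Section \ref{invis}. The vanishing of a
complex function along a curve amounts to two real equations, and we have two
real functions at our disposal, $p$ and $V$. After $p$ is eliminated, one
equation for $V$ remains. The implicit function theorem does not apply to it
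directly, because its linearization smooths more than the eigenfunctions of $L_V$
do. We recover the missing derivatives by expressing the equation through
\emph{Wronskians of eigenfunctions}. These turn out to be smoother than their
entries, even though $|D|^s$ is nonlocal.

\section{Preliminaries}

We write $\jb{\xi}=1+|\xi|$, $\|f\|=\|f\|_{L^2(\T)}$ and
$\|f\|_A=\sum_m|\widehat f(m)|$, and denote the Sobolev spaces by $H^\sigma$. The
notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the fixed data.

\subsection{Eigenfunctions of $L_V$}

We shall use the elementary inequality
\begin{equation}\label{gap}
|a^s-b^s|\ge|a-b|\,\max(a,b)^{s-1},\qquad a,b\ge0.
\end{equation}

\begin{lemma}\label{eigen}
Let $s>3/2$ and $\widehat V(0)=0$. There is an orthonormal basis
$\{\psi_n\}_{n\in\Z}$ of $L^2(\T)$ with $L_V\psi_n=\la_n\psi_n$ such that
\[
\la_n=|n|^s+\eps_n,\quad \eps_n\to0,\qquad
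\psi_n=g_n+\rho_n,\quad \sum_n\|\rho_n\|_A^2<\infty .
\]
Here $g_n=P_n\psi_n$, and $P_n$ is the orthogonal projection onto the span of
$e_n$ and $e_{-n}$.
\end{lemma}

\begin{proof}
The operator $L_V$ is self-adjoint on $H^s$ and has compact resolvent. By the
min-max principle its eigenvalues can be labeled so that
$|\eps_n|\le\|V\|_\infty$. Each $\|\psi_n\|_A$ is finite, since $\psi_n\in H^s$.
For large $|n|$ and $|m|\ne|n|$, \eqref{gap} gives
\[
|\widehat\psi_n(m)|=\frac{|\widehat{V\psi_n}(m)|}{\bigl|\la_n-|m|^s\bigr|}
\le\frac{2\,|\widehat{V\psi_n}(m)|}{\bigl||n|-|m|\bigr|\,|n|^{s-1}}\,.
\]
By the Cauchy--Schwarz inequality $\|\rho_n\|_A\lesssim|n|^{1-s}$, which is
square summable. Finally, $\eps_ng_n=P_n(V\psi_n)$ and $\widehat V(0)=0$, so
$|\eps_n|\,\|g_n\|\le|\widehat V(2n)|+\|V\|_\infty\|\rho_n\|\to0$, while
$\|g_n\|\to1$.
\end{proof}

\subsection{The Schur test and oscillatory integrals}

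The next lemma is a version, for Gram matrices, of the compactness test in
\cite[Section 2.2]{GMO}.

\begin{lemma}\label{schur}
Let $\{f_n\}_{n\in\Z}$ be vectors in a Hilbert space with $\|f_n\|^2=a$, and
suppose that
\[
\delta_N:=\sup_{|n|\ge N}\ \sum_{|m|\ge N,\ m\ne n}|\langle f_n,f_m\rangle|
\to0,\qquad N\to\infty.
\]
Then $Fc=\sum c_nf_n$ defines a bounded operator on $\ell^2(\Z)$, and $F^*F-aI$
is compact.
\end{lemma}

\begin{proof}
Let $Q_N$ be the projection onto the coordinates with $|n|\ge N$. For large $N$
the Schur test shows that $FQ_N$ is bounded and that
$\|(FQ_N)^*FQ_N-aQ_N\|\le\delta_N$. As $F(I-Q_N)$ has finite rank, $F$ is
bounded, and $F^*F-aI$ is a norm limit of operators of finite rank.
\end{proof}

We also need van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste}. For a real
$\varphi\in C^2[a,b]$,
\begin{equation}\label{vdc}
\Bigl|\int_a^be^{i\varphi(t)}dt\Bigr|\le
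\begin{cases}
C/\la & \text{if $|\varphi'|\ge\la$ and $\varphi'$ is monotone},\\
C/\sqrt\la & \text{if $|\varphi''|\ge\la$},
\end{cases}
\end{equation}
with an absolute constant $C$.

\section{Gram matrices of traces}\label{gram}

In this section $s>3/2$ and $p$ is $\alpha$-admissible. For a compact interval
$J\subset(0,\infty)$ we denote by $R_{V,J}$ the map which sends $u_0$ to the
restriction of $u(t,p(t))$ to $J$. It is defined initially on finite sums of
eigenfunctions.

\subsection{Fredholm property}

\begin{proposition}\label{fredholm}
The map $R_{V,J}$ extends to a bounded operator from $L^2(\T)$ to $L^2(J)$, and
$R_{V,J}^*R_{V,J}-|J|\,I$ is compact.
\end{proposition}

\begin{proof}
1. Let $V=0$. We apply Lemma \ref{schur} to $f_n(t)=e^{i(np(t)-|n|^st)}$. Put
$M=\max_J|p'|$. Let $N$ be large, fix $n$ with $|n|\ge N$, and split the indices
$m\ne n$, $|m|\ge N$, into two groups.

If $\bigl||n|^s-|m|^s\bigr|\ge2M|n-m|$, the first bound in \eqref{vdc} gives
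$|\langle f_n,f_m\rangle|\lesssim\bigl||n|^s-|m|^s\bigr|^{-1}$. By \eqref{gap}
the sum over these $m$ is $O(|n|^{1-s}\log|n|)$.

For the remaining $m$ put $\nu=\max(|n|,|m|)$. By \eqref{gap},
\[
\bigl||n|-|m|\bigr|\,\nu^{s-1}<2M|n-m|\le4M\nu .
\]
For large $N$ this forces $n$ and $m$ to have opposite signs and $\nu\le2|n|$.
It also shows that there are $O(1+|n|^{2-s})$ such $m$. For each of them
$|\langle f_n,f_m\rangle|\lesssim|n|^{-1/2}$ by the second bound in \eqref{vdc}.
Their sum is $O(|n|^{-1/2}+|n|^{3/2-s})$. Hence $\delta_N\to0$.

2. Let $V$ be arbitrary. Adding a constant to $V$ multiplies all traces by the
same unimodular function, so we may assume that $\widehat V(0)=0$. In the
notation of Lemma \ref{eigen} put
\[
\Psi c=\sum c_n\psi_n,\qquad Gc=\sum c_ng_n,\qquad (\kE c)_n=\eps_nc_n .
\]
Then $\Psi$ is unitary, $\Psi-G$ is a Hilbert--Schmidt operator, and $\kE$ is
compact. Expanding $e^{-i\eps_nt}$ in a power series, we get for finite
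sequences $c$
\[
(R_{V,J}\Psi c)(t)=\sum_{j\ge0}\frac{(-it)^j}{j!}\,(R_{0,J}G\kE^jc)(t)
+\sum_nc_n\rho_n(p(t))e^{-i\la_nt}.
\]
The first series converges in the operator norm, and its terms with $j\ge1$ are
compact. The second sum defines a Hilbert--Schmidt operator. So $R_{V,J}$ is
bounded and $R_{V,J}-R_{0,J}$ is compact, and the statement follows from the
first step.
\end{proof}

\subsection{Observability in large time}

\begin{proposition}\label{forever}
If the trace of a solution of \eqref{schr} vanishes on $(0,\infty)$, then
$u_0=0$.
\end{proposition}

\begin{proof}
Again let $\widehat V(0)=0$, and write $u_0=\sum c_n\psi_n$. For $T\ge1$,
$k\in\Z$ and $\omega\in\R$ put
\[
I_T(k,\omega)=\frac1T\int_T^{2T}e^{i(kp(t)+\omega t)}\,dt .
\]
By \eqref{Halpha} and \eqref{vdc}, for $k\ne0$ and a suitable constant $C_0$,
\begin{equation}\label{IT}
|I_T(k,\omega)|\lesssim\frac1{|k|^{1/2}T^{\alpha/2}}\,;\qquad
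|I_T(k,\omega)|\lesssim\frac1{T|\omega|}\quad\text{if }\
|\omega|\ge C_0|k|T^{\alpha-1}.
\end{equation}
In particular, as $T\to\infty$, $I_T(k,\omega)$ tends to $0$ unless
$k=\omega=0$, in which case it equals $1$.

Fix $j\in\Z$ and $\la\in\R$. Multiply the trace by $e^{-ijp(t)+i\la t}$ and
average over $[T,2T]$. This gives
\begin{equation}\label{aver}
\sum_nc_n\kappa_n(T)=0,\qquad
\kappa_n(T):=\sum_m\widehat\psi_n(m)\,I_T(m-j,\la-\la_n).
\end{equation}
Since $\|\psi_n\|_A<\infty$, the limit of $\kappa_n(T)$ is $\widehat\psi_n(j)$
if $\la_n=\la$, and $0$ otherwise. Next,
\[
|\kappa_n(T)|\le\|\rho_n\|_A+|I_T(n-j,\la-\la_n)|+|I_T(-n-j,\la-\la_n)|.
\]
For all but finitely many $n$ the numbers $|\pm n-j|$ are comparable to $|n|$,
and $|\la-\la_n|$ is comparable to $|n|^s$. Use the second bound in \eqref{IT}
for $|n|\ge C_1T^{(\alpha-1)/(s-1)}$, with $C_1$ large, and the first bound for
the other $n$. We obtain
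\[
\sum_n|\kappa_n(T)|^2\lesssim1+T^{-\alpha}\log(2T)\lesssim1 .
\]
So $\{\kappa_n(T)\}$ converges weakly in $\ell^2$, and \eqref{aver} yields
$\sum_{\la_n=\la}c_n\widehat\psi_n(j)=0$. As $j$ and $\la$ are arbitrary, the
projection of $u_0$ onto every eigenspace of $L_V$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intropos}]
(i). By Proposition \ref{fredholm} each $R_{V,J}$ has a finite-dimensional
kernel and is bounded below on the orthogonal complement of this kernel. The
kernels for $J=[T/k,T]$, $k=2,3,\ldots$, decrease, and their intersection is
$\kN_T$. Hence one of them equals $\kN_T$, and the estimate follows.

(ii). The finite-dimensional spaces $\kN_T$ decrease as $T$ grows, and their
intersection is trivial by Proposition \ref{forever}. So they are trivial from
some $T_0$ on.
\end{proof}

\begin{remark}
Together with the upper bound of \cite{HJWW}, Theorem \ref{intropos} says that
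the functions $\psi_n(p(t))e^{-i\la_nt}$ form a Riesz sequence in $L^2(0,T)$ for
$T\ge T_0$. By Proposition \ref{fredholm} they do so for every $T>0$ once
finitely many of them are deleted.
\end{remark}

\section{Invisible solutions}\label{invis}

The following example on the line is not used in the proof. It shows in the
simplest form how a potential can produce a curved line of zeros.

\begin{example}
Let $y(x)=\sinh(\sqrt2x)/\sqrt8$, $w(x)=\cosh^{-5/4}(\sqrt2x)$, and
\[
V(x)=\frac18-\frac{45}{8\cosh^2(\sqrt2x)}\,.
\]
The functions $w$, $wy$ and $w(4y^2-1)$ solve $-\varphi''+V\varphi=E\varphi$ with
$E=-3$, $0$ and $-1$, respectively. Therefore
\[
u(t,x)=w(x)\bigl[(4y(x)^2-1)e^{it}-2y(x)-e^{3it}\bigr]
\]
solves $iu_t=-u_{xx}+Vu$. It vanishes on the curve $y(x)=\cos t$.
\end{example}

From now on $s>1$ and $l\in\N$ are fixed. Put
\[
x_0=\frac\pi2,\qquad \mu=\min(s,\,2s-2)>0 .
\]
Choose an integer $N$ so large that $\sigma:=N-\mu\ge\max(s+4,\,l+1)$, and put
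$n=N+3$. Let $H^\sigma_e$ be the space of real even functions in $H^\sigma(\T)$.
It embeds in $C^l(\T)$.

\subsection{An approximate solution}

We start with a free solution which vanishes to high order along a parabola. For
a trigonometric polynomial $f$ put
\[
M_{m,j}=M_{m,j}(f):=\bigl(\partial_x^m|D|^{sj}f\bigr)(x_0).
\]

\begin{lemma}\label{approx}
There is a real polynomial $f(x)=\sum_{k=0}^Kc_k\cos kx$, $K\ge1$, such that
\begin{itemize}
\item[\em (i)] $(e^{-it|D|^s}f)(x_0+t^2)=O(t^{2n+2})$ as $t\to0$;
\item[\em (ii)] $M_{0,0}=M_{0,1}=0$, $M_{1,0}=1$, $M_{0,2}=2$;
\item[\em (iii)] if $s>2$, then also $M_{2,0}=0$ and $M_{2,1}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficient of $t^\nu$ in the left side of (i) is $(-i)^\nu\Pi_\nu(f)$, where
\[
\Pi_\nu=\sum_{0\le m\le\nu/2}\frac{(-1)^m}{m!\,(\nu-2m)!}\,M_{m,\nu-2m}.
\]
Consider the real linear functionals $\Pi_0,\ldots,\Pi_{2n+1}$ and $M_{1,0}$ on
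real cosine polynomials, and add $M_{2,0}$ and $M_{2,1}$ to the list if $s>2$.
We claim that they are linearly independent. Evaluate them at
$(-1)^{k/2}\cos kx$ with $k$ even and $k\to\infty$. Then
\[
\Pi_\nu\sim\frac{k^{s\nu}}{\nu!},\qquad M_{2,0}=-k^2,\qquad
M_{2,1}=-k^{s+2},\qquad M_{1,0}=0 .
\]
The exponents $s\nu$ are distinct, and for $s>2$ they differ from $2$ and $s+2$.
So a linear relation can involve only $M_{1,0}$, and $M_{1,0}(\cos x)\ne0$. This
proves the claim.

We can therefore prescribe $\Pi_0=\ldots=\Pi_{2n+1}=0$, $M_{1,0}=1$, and (iii).
The rest of (ii) follows from $\Pi_0=M_{0,0}$, $\Pi_1=M_{0,1}$ and
$\Pi_2=M_{0,2}/2-M_{1,0}$.
\end{proof}

We fix $K$ and $c_0,\ldots,c_K$ for the rest of the paper.

\subsection{Wronskians of eigenfunctions}

On even functions $|D|^s$ has the simple eigenvalues $k^s$. By the implicit
function theorem, for $V$ near $0$ in $H_e^\sigma$ there are $E_k(V)\in\R$ and
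$\varphi_k(V)\in H_e^{\sigma+s}$, $0\le k\le K$, depending smoothly on $V$, such
that
\[
L_V\varphi_k=E_k\varphi_k,\qquad E_k(0)=k^s,\qquad\varphi_k(0)=\cos kx,
\]
and $\varphi_k(V)-\cos kx$ is orthogonal to $\cos kx$.

Let $W$ denote the Wronskian with respect to $x$. On the face of it, the
Wronskian of three eigenfunctions lies only in $H^{\sigma+s-2}$. The next lemma
puts it in $H^{\sigma+\mu}$.

\begin{lemma}\label{wronsk}
Let $m\in\{2,3\}$ and $0\le k_1,\ldots,k_m\le K$. Then
$V\mapsto W(\varphi_{k_1},\ldots,\varphi_{k_m})$ is a smooth map from a
neighborhood of $0$ in $H_e^\sigma$ to $H^{\sigma+\mu}=H^N$.
\end{lemma}

\begin{proof}
For $\xi\in\Z^m$ put $\bar\xi=\xi_1+\ldots+\xi_m$ and
\[
\Phi(\xi)=\prod_j\widehat\varphi_{k_j}(\xi_j),\qquad
\Delta(\xi)=\prod_{j<j'}(\xi_{j'}-\xi_j),\qquad
\Lambda(\xi)=1+\sum_j|\xi_j|^s .
\]
Up to a constant factor, the Wronskian is
$\sum_\xi\Delta(\xi)\Phi(\xi)e^{i\bar\xi x}$. Let $v_1,\ldots,v_m$ be the
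standard basis of $\Z^m$ and $\bar E=1+\sum_jE_{k_j}$. The eigenvalue equations
give
\[
\Lambda(\xi)\Phi(\xi)=\bar E\,\Phi(\xi)
-\sum_j\sum_{\eta\in\Z}\widehat V(\eta)\Phi(\xi-\eta v_j).
\]
Hence the Wronskian is a constant multiple of
\begin{equation}\label{multi}
\bar E\sum_\xi\fa(\xi)\Phi(\xi)e^{i\bar\xi x}
-\sum_{\eta,\xi}\fb(\eta,\xi)\widehat V(\eta)\Phi(\xi)e^{i(\eta+\bar\xi)x},
\end{equation}
where
\[
\fa(\xi)=\frac{\Delta(\xi)}{\Lambda(\xi)},\qquad
\fb(\eta,\xi)=\sum_j\fa(\xi+\eta v_j).
\]
It suffices to show that the two sums in \eqref{multi} are bounded multilinear
maps of $V\in H^\sigma$ and $\varphi_{k_j}\in H^{\sigma+s}$, now regarded as
arbitrary functions, with values in $H^{\sigma+\mu}$.

Let $|\xi|$ and $\xi^*$ be the largest and the second largest of the numbers
$|\xi_j|$, and let $B=s+3$. We claim that
\begin{align}
|\fa(\xi)|&\lesssim\jb\xi^{2-s}\jb{\xi^*}, \label{sym1}\\
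|\fb(\eta,\xi)|&\lesssim\jb\xi^{2-s}\jb\eta^B\jb{\xi^*}^B
&&\text{if }|\eta|<10\jb\xi,\label{sym2}\\
|\fb(\eta,\xi)|&\lesssim\jb\eta^{-\mu}\jb\xi^B
&&\text{if }|\eta|\ge10\jb\xi.\label{sym3}
\end{align}

Bound \eqref{sym1} follows from $|\Delta(\xi)|\lesssim\jb\xi^2\jb{\xi^*}$ and
$\Lambda(\xi)\gtrsim\jb\xi^s$.

To prove \eqref{sym2}, suppose first that $\jb\eta+\jb{\xi^*}\le|\xi|/4$. Then
the largest entry of $\xi+\eta v_j$ has modulus comparable to $|\xi|$, and the
others have modulus at most $|\eta|+\xi^*$, so \eqref{sym1} applies to each term
of $\fb$. Otherwise $\jb\xi\lesssim\jb\eta\jb{\xi^*}$, and the trivial bound
$|\fb|\lesssim\jb\xi^3=\jb\xi^{2-s}\jb\xi^{s+1}$ is enough.

Bound \eqref{sym3} depends on a cancellation. For $|\eta|\ge10\jb\xi$,
\begin{equation}\label{Lam}
\frac1{\Lambda(\xi+\eta v_j)}=|\eta|^{-s}\Bigl(1-\frac{s\xi_j}\eta\Bigr)
+O\bigl(\jb\xi^2|\eta|^{-s-2}+\jb\xi^s|\eta|^{-2s}\bigr).
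\end{equation}
For $m=2$ the two numerators $\Delta(\xi+\eta v_j)$ are $\xi_2-\xi_1\mp\eta$, and
the right side of \eqref{Lam} is $|\eta|^{-s}+O(\jb\xi|\eta|^{-s-1})$. Hence
$|\fb|\lesssim\jb\xi|\eta|^{-s}$. For $m=3$ put $d_j=\xi_{j+2}-\xi_{j+1}$, with
indices modulo $3$. Then
\[
\Delta(\xi+\eta v_j)=d_j\bigl(\eta^2+\eta(3\xi_j-\bar\xi)+O(\jb\xi^2)\bigr),
\]
and by \eqref{Lam}
\[
\fa(\xi+\eta v_j)=d_j|\eta|^{-s}\bigl(\eta^2+\eta((3-s)\xi_j-\bar\xi)\bigr)
+O\bigl(\jb\xi^3|\eta|^{-s}+\jb\xi^{s+1}|\eta|^{2-2s}\bigr).
\]
The main terms cancel in the sum over $j$, because $\sum d_j=\sum d_j\xi_j=0$.
This proves \eqref{sym3}.

Since $\mu+2-s\le s$, the three bounds give
\begin{align*}
\jb{\bar\xi}^{\sigma+\mu}|\fa(\xi)|&\lesssim\jb\xi^{\sigma+s}\jb{\xi^*},\\
\jb{\eta+\bar\xi}^{\sigma+\mu}|\fb(\eta,\xi)|&\lesssim
\jb\xi^{\sigma+s}\jb\eta^B\jb{\xi^*}^B+\jb\eta^\sigma\jb\xi^B .
\end{align*}
In each product one function carries at most its full number of derivatives, and
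each of the others carries at most $B$. As $\sigma\ge B+1$, we have
$\sum_\eta\jb\eta^B|\widehat g(\eta)|\lesssim\|g\|_{H^\sigma}$. Young's
inequality $\ell^2*\ell^1\subset\ell^2$ completes the proof.
\end{proof}

\subsection{The defect and its linearization}

For $E,y\in\R^{K+1}$ and $\tau\in\R$ consider the real analytic functions
\[
C(E,y,\tau)=\sum_kc_ky_k\cos(E_k\sqrt\tau),\qquad
S(E,y,\tau)=\sum_kc_ky_k\frac{\sin(E_k\sqrt\tau)}{\sqrt\tau}\,.
\]
At the \emph{base point} $E_k=k^s$, $y_k=\cos kx_0$, $\tau=0$, Lemma \ref{approx}
gives $C=S=0$ and $\partial_\tau C=-1$. So near this point the equation $C=0$ has
an analytic solution $\tau=\ft(E,y)$. Put
\[
F(E,y)=S(E,y,\ft(E,y)),
\]
and denote the partial derivatives of $F$ in the variables $y_k$ by $F_k$,
$F_{kk'}$. At the base point $\partial\ft/\partial y_k=c_k$, and so
\begin{equation}\label{Fk}
F_k=c_k(E_k+\gamma),\qquad \gamma:=\partial_\tau S .
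\end{equation}

Let $J$ be a short open interval around $x_0$. For small $V$ and
$x\in\overline J$ put
\[
r_k=\frac{\varphi_k}{\varphi_0},\qquad
\tau_V(x)=\ft(E(V),r(x)),\qquad h_V(x)=F(E(V),r(x)),
\]
where $r=(r_0,\ldots,r_K)$. We call $h_V$ the \emph{defect}. The solution
\begin{equation}\label{sol}
u(t,x)=\sum_{k=0}^Kc_k\varphi_k(x)e^{-iE_kt}
=\varphi_0(x)\,(C-itS)\bigl(E(V),r(x),t^2\bigr)
\end{equation}
of \eqref{schr} has the property
\begin{equation}\label{zero}
u(t,x)=0\qquad\text{whenever}\quad \tau_V(x)=t^2\quad\text{and}\quad h_V(x)=0 .
\end{equation}
Our aim is to make the defect vanish on an interval.

Let $V=0$. By Lemma \ref{approx}(i), both $C$ and $S$ are $O(\tau^{n+1})$ along
the line $x=x_0+\tau$. Since $\partial_\tau C\ne0$, it follows that
\begin{equation}\label{flat}
\tau_0(x)=x-x_0+O(|x-x_0|^{n+1}),\qquad h_0(x)=O(|x-x_0|^{n+1}).
\end{equation}

We differentiate the defect with respect to $r_1$ rather than $x$. Let
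$\kD=(r_1')^{-1}\partial_x$. This operator depends on $V$, and $r_1=\cos x$ for
$V=0$. Put
\[
\kF(V)=\bigl(\kD^2h_V,\ h_V(x_0),\ \kD h_V(x_0)\bigr),\qquad
Y=H^N(J)\times\R^2 .
\]

\begin{lemma}\label{smooth}
$\kF$ is a smooth map from a neighborhood of $0$ in $H^\sigma_e$ to $Y$.
\end{lemma}

\begin{proof}
By the chain rule
\[
\kD h_V=\sum_kF_k\,\kD r_k,\qquad
\kD^2h_V=\sum_kF_k\,\kD^2r_k+\sum_{k,k'}F_{kk'}\,\kD r_k\,\kD r_{k'} .
\]
Moreover,
\[
\kD r_k=\frac{W(\varphi_0,\varphi_k)}{W(\varphi_0,\varphi_1)},\qquad
\kD^2r_k=\frac{\varphi_0^3\,W(\varphi_0,\varphi_1,\varphi_k)}
{W(\varphi_0,\varphi_1)^3}\,.
\]
For small $V$ the functions $\varphi_0$ and $W(\varphi_0,\varphi_1)$ are close to
$1$ and $-\sin x$, and so do not vanish on $\overline J$. The $\varphi_k$ depend
smoothly on $V$ in $H^{\sigma+s}\subset H^N$, and so do the Wronskians in $H^N$
by Lemma \ref{wronsk}. It remains to recall that superposition with a smooth
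function is a smooth operation on $H^N(J)$.
\end{proof}

We write $\delta$ for the derivative at $V=0$ in the direction $\cos\eta x$,
where $\eta>2K$ is an integer. In the next lemma and its proof all other
quantities are taken at $V=0$. The symbol $O(\eta^{-\beta})$ stands for a smooth
function on $\overline J$, each of whose derivatives is $O(\eta^{-\beta})$ as
$\eta\to\infty$.

\begin{lemma}\label{linear}
There are $\theta\in(0,1]$ and a real $b\in C^\infty(\overline J)$ with
$b(x_0)\ne0$ such that
\begin{align}
\delta(\kD^2h)&=\Re\Bigl\{e^{i\eta x}\Bigl(-\frac{b(x)}{\sin^2x}\,\eta^{-\mu}
+O(\eta^{-\mu-\theta})\Bigr)\Bigr\},\label{lin2}\\
\delta(\kD h)(x_0)&=\Re\bigl\{i^{\eta+1}\eta^{-\mu-1}(-b(x_0)+o(1))\bigr\},
\label{lin1}\\
\delta h(x_0)&=\Re\bigl\{i^{\eta}\eta^{-\mu-2}(b(x_0)+o(1))\bigr\}.\label{lin0}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $L_V\varphi_k=E_k\varphi_k$ we get $\delta E_k=0$ and
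\[
\delta\varphi_k=-\Re\Bigl\{e^{i\eta x}\cdot\frac12\sum_\pm
\frac{e^{\pm ikx}}{(\eta\pm k)^s-k^s}\Bigr\}.
\]
Since $\mu+2=\min(s+2,2s)$ and $s>1$,
\[
\frac1{(\eta\pm k)^s-k^s}=\eta^{-s}\mp sk\,\eta^{-s-1}
+\frac{s(s+1)}2\,k^2\eta^{-s-2}+k^s\eta^{-2s}+O(\eta^{-\mu-3}).
\]
In $\delta r_k=\delta\varphi_k-\varphi_k\,\delta\varphi_0$ the terms of order
$\eta^{-s}$ cancel, and we obtain
\begin{multline}\label{dr}
\delta r_k=-\Re\Bigl\{e^{i\eta x}\Bigl(is\,\eta^{-s-1}\varphi_k'
-\frac{s(s+1)}2\,\eta^{-s-2}\varphi_k''\\
+\eta^{-2s}E_k\varphi_k+O(\eta^{-\mu-3})\Bigr)\Bigr\}.
\end{multline}

Now pass to the variation at a fixed value of $r_1$,
\[
\tilde\delta g:=\delta g-(\kD g)\,\delta r_1,
\]
which is the ``good unknown'' of Alinhac \cite{Ali}. From
$\delta(\kD g)=\kD\delta g-(\kD g)\,\kD\delta r_1$ one sees that $\tilde\delta$
commutes with $\kD$. Hence
\begin{equation}\label{good}
\delta(\kD^jh)=\kD^j\tilde\delta h+(\kD^{j+1}h)\,\delta r_1,\qquad j=0,1,2 .
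\end{equation}
Substitute \eqref{dr} into
$\tilde\delta h=\sum F_k\,\delta r_k-(\kD h)\,\delta r_1$. The terms of order
$\eta^{-s-1}$ cancel, since $\sum F_k\varphi_k'=h'=(\kD h)\varphi_1'$. What
remains is
\[
\tilde\delta h=\Re\Bigl\{e^{i\eta x}\Bigl(\frac{s(s+1)}2\,\eta^{-s-2}A_1
-\eta^{-2s}A_2+O(\eta^{-\mu-3})\Bigr)\Bigr\},
\]
where
\[
A_1=\sum_kF_k\varphi_k''-(\kD h)\varphi_1'',\qquad
A_2=\sum_kF_kE_k\varphi_k-(\kD h)E_1\varphi_1 .
\]
Thus, with some $\theta\in(0,1]$,
\begin{equation}\label{dh}
\tilde\delta h=\Re\bigl\{e^{i\eta x}\bigl(b(x)\eta^{-\mu-2}
+O(\eta^{-\mu-2-\theta})\bigr)\bigr\},\qquad
b=\begin{cases}-A_2,&s<2,\\ 3A_1-A_2,&s=2,\\
\frac12s(s+1)A_1,&s>2.\end{cases}
\end{equation}
By \eqref{flat}, $\kD h(x_0)=\kD^2h(x_0)=0$. So \eqref{Fk} and Lemma \ref{approx}
give
\[
A_1(x_0)=M_{2,1}+\gamma M_{2,0},\qquad A_2(x_0)=M_{0,2}+\gamma M_{0,1}=2 .
\]
If $s>2$, then $A_1(x_0)=1$. If $s=2$, then $A_1=-A_2$. In all cases
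$b(x_0)\ne0$.

Finally, $\kD=-(\sin x)^{-1}\partial_x$ and $e^{i\eta x_0}=i^\eta$, so
\eqref{lin2}--\eqref{lin0} follow from \eqref{good} and \eqref{dh}. The last term
in \eqref{good} vanishes at $x_0$ for $j=0,1$. For $j=2$ it has order
$\eta^{-s-1}\le\eta^{-\mu-1}$ by \eqref{dr}.
\end{proof}

We shrink $J$ so that $b$ has no zeros on $\overline J$. Let $Y_0\subset Y$
consist of the triples $(g,0,0)$ in which $g$ vanishes in some neighborhood of
$x_0$.

\begin{proposition}\label{onto}
There is a finite-dimensional subspace $Z\subset Y_0$ such that
$\ran\kF'(0)+Z=Y$.
\end{proposition}

\begin{proof}
1. We first show that $\ran\kF'(0)$ is closed and has finite codimension. Define
$P:H_e^\sigma\to H^N(J)$ by
\[
P(\cos\eta x)=-\frac{b(x)}{\sin^2x}\,\jb\eta^{-\mu}\cos\eta x,\qquad
\eta=0,1,2,\ldots
\]
Every real function in $H^N(J)$ extends to an element of $H_e^N$, so $P$ is
surjective. By \eqref{lin2} the difference between the first component of
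$\kF'(0)$ and $P$ maps $\cos\eta x$ to $\Re\{e^{i\eta x}q_\eta(x)\}$, where
$\|q_\eta\|_{C^{N+2}(\overline J)}\lesssim\jb\eta^{-\mu-\theta}$. Extend $q_\eta$
to $\T$ with the same bound. Then
\[
|\widehat q_\eta(j)|\lesssim\jb\eta^{-\mu-\theta}\jb j^{-N-2}.
\]
For fixed $j$ the map
$\cos\eta x\mapsto\Re\{\widehat q_\eta(j)e^{i(\eta+j)x}\}$ therefore has norm
$O(\jb j^{-2})$ from $H_e^{\sigma-\theta}$ to $H^N$. Summing over $j$, we see that
the difference is bounded on $H_e^{\sigma-\theta}$, and hence compact on
$H_e^\sigma$. So $\kF'(0)$ is a compact perturbation of the operator $(P,0,0)$,
whose range is closed and has codimension $2$. This proves the assertion.

2. By the first step the subspace $\ran\kF'(0)+Y_0$ is closed. Let
$(\nu,a_0,a_1)$ be a bounded functional on $Y$ which annihilates it. Then $\nu$
is a distribution supported at $x_0$, that is,
$\nu(g)=\sum_{j=0}^{m}\nu_jg^{(j)}(x_0)$. Hence, for all integers $\eta>2K$,
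\begin{equation}\label{annih}
\sum_{j=0}^m\nu_j\,\partial_x^j\delta(\kD^2h)(x_0)
+a_1\,\delta(\kD h)(x_0)+a_0\,\delta h(x_0)=0 .
\end{equation}
By \eqref{lin2},
\[
\partial_x^j\delta(\kD^2h)(x_0)
=\Re\bigl\{i^{\eta+j}\eta^{j-\mu}(-b(x_0)+o(1))\bigr\}.
\]
Together with \eqref{lin1} and \eqref{lin0}, this shows that the terms in
\eqref{annih} have the distinct orders
$\eta^{m-\mu},\ldots,\eta^{-\mu},\eta^{-\mu-1},\eta^{-\mu-2}$. Suppose that some
coefficient is nonzero, and take the term of highest order with a nonzero
coefficient. Let $\eta\to\infty$ through the parity for which the power of $i$ in
this term is real. Then this term dominates the others, which contradicts
\eqref{annih}.

So $\ran\kF'(0)+Y_0=Y$, and by the first step a finite-dimensional subspace of
$Y_0$ is enough.
\end{proof}

\subsection{Construction of the potential and the trajectory}

\begin{proof}[Proof of Theorem \ref{introneg}]
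By Lemma \ref{smooth} and Proposition \ref{onto}, $(V,z)\mapsto\kF(V)+z$ is a
smooth map from a neighborhood of the origin in $H_e^\sigma\times Z$ to $Y$, and
its derivative at the origin is surjective. Apply the inverse function theorem on
the orthogonal complement of the kernel of this derivative. It shows that for
every $\zeta\in Y$ close to $\kF(0)$ there are $V$ and $z$ with
\begin{equation}\label{solve}
\kF(V)+z=\zeta,\qquad \|V\|_{H^\sigma}\lesssim\|\zeta-\kF(0)\|_Y .
\end{equation}

By \eqref{flat}, $\kF(0)=(g,0,0)$, where $g$ is smooth and
$g(x)=O(|x-x_0|^{n-1})$. Fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on
$[-1,1]$. For small $d>0$ put
\[
\chi_d(x)=\chi\Bigl(\frac{x-x_0}d\Bigr),\qquad
\zeta=\bigl((1-\chi_d)g,\,0,\,0\bigr),\qquad I_d=[x_0-d,x_0+d].
\]
Then $\|\zeta-\kF(0)\|_Y=\|\chi_dg\|_{H^N}\lesssim d^{\,n-1-N}=d^2$. So
\eqref{solve} gives a potential with $\|V\|_{H^\sigma}\lesssim d^2$.

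Since $Z$ is finite-dimensional, the first components of all its elements vanish
on $I_d$ when $d$ is small. Thus $\kD^2h_V=0$ on $I_d$, and
$h_V(x_0)=\kD h_V(x_0)=0$. It follows that
\begin{equation}\label{hzero}
h_V=0\quad\text{on }I_d .
\end{equation}

Next, $\|\tau_V-\tau_0\|_{C^2(\overline J)}\lesssim d^2$. By \eqref{flat},
$\tau_V(x_0)=O(d^2)$, and on $I_d$ we have $\tau_V'=1+O(d)$ and $\tau_V''=O(1)$.
So for small $d$ the function $\tau_V$ maps $I_d$ diffeomorphically onto an
interval which contains $[0,d/2]$. Its inverse $q$ satisfies $q'=1+O(d)$ and
$q''=O(1)$. Put
\[
T_1=\sqrt{d/2},\qquad p(t)=q(t^2),\quad 0\le t\le T_1 .
\]
Then $p'(0)=0$ and $p''(t)=2q'(t^2)+4t^2q''(t^2)=2+O(d)$. Extend $p$ to a $C^2$
function on $[0,\infty)$ by keeping $p''$ constant for $t\ge T_1$. If $d$ is
small enough, then $\|V\|_{C^l}<\eps$ and $|p''-2|<\eps$. In particular
$1\le p''\le3$ and $t\le p'(t)\le3t$, so $p$ is $2$-admissible. This proves (i).

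The solution \eqref{sol} is nonzero, because the $\varphi_k$ are linearly
independent and not all $c_k$ vanish. For $0\le t\le T_1$ we have $p(t)\in I_d$
and $\tau_V(p(t))=t^2$. By \eqref{hzero} and \eqref{zero}, $u(t,p(t))=0$, which
is (ii).
\end{proof}

\begin{remark}
The trajectory in Theorem \ref{introneg} is constructed together with the
potential. We do not decide whether invisible solutions exist for a trajectory
prescribed in advance, such as the exact parabola, or for $\alpha$-admissible
trajectories with $\alpha\ne2$. For $s>3/2$, Theorem \ref{intropos} shows that in
these cases too they are the only possible obstruction to \eqref{obs}.
\end{remark}

\begin{thebibliography}{20}

\bibitem{Ali}
S. Alinhac, \textit{Existence d'ondes de rar\'efaction pour des syst\`emes
quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential
Equations {\bf 14} (1989), 173--230.

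\bibitem{BLR}
C. Bardos, G. Lebeau, J. Rauch, \textit{Sharp sufficient conditions for the
observation, control, and stabilization of waves from the boundary}, SIAM J.
Control Optim. {\bf 30} (1992), 1024--1065.

\bibitem{BBZ}
J. Bourgain, N. Burq, M. Zworski, \textit{Control for Schr\"odinger operators on
2-tori: rough potentials}, J. Eur. Math. Soc. {\bf 15} (2013), 1597--1628.

\bibitem{GMO}
L. Golinskii, M. Malamud, L. Oridoroga, \textit{Schoenberg matrices of radial
positive definite functions and Riesz sequences in $L^2(\R^n)$}, arXiv preprint,
2014.

\bibitem{HJWW}
B.H. Haak, P. Jaming, M. Wang, Y. Wang, \textit{Curved Ingham inequalities for
dispersive trigonometric sums}, arXiv:2603.15193, 2026.

\bibitem{Har}
A. Haraux, \textit{S\'eries lacunaires et contr\^ole semi-interne des vibrations
d'une plaque rectangulaire}, J. Math. Pures Appl. {\bf 68} (1989), 457--465.

\bibitem{Ing}
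A.E. Ingham, \textit{Some trigonometrical inequalities with applications to the
theory of series}, Math. Z. {\bf 41} (1936), 367--379.

\bibitem{JK}
P. Jaming, V. Komornik, \textit{Moving and oblique observations of beams and
plates}, Evol. Equ. Control Theory {\bf 9} (2020), 447--468.

\bibitem{Kah}
J.-P. Kahane, \textit{Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires},
Ann. Sci. \'Ecole Norm. Sup. {\bf 79} (1962), 93--150.

\bibitem{KL}
V. Komornik, P. Loreti, \textit{Fourier Series in Control Theory}, Springer,
New York, 2005.

\bibitem{Ste}
E.M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{WW}
Y. Wang, M. Wang, \textit{Observability of dispersive equations from line
segments on the torus}, Evol. Equ. Control Theory {\bf 13} (2024).

\end{thebibliography}
\end{document}
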